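\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{problem}
\declaretheorem[sibling=theorem,style=definition]{definition}
\newcommand*{\fr}{d_\mathrm{F}}
\newcommand*{\bO}{\mathcal{O}}
\newcommand*{\tO}{\tilde{\mathcal{O}}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\opt}{\mathrm{opt}}

\title{Near-Optimal Map-Matching Queries under Fréchet Distance\\
on Low-Density Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Map matching asks for the path in a road network that best resembles a
recorded trajectory. In the query version, a geometric graph of complexity $n$
is preprocessed so that the path closest in Fréchet distance to a polygonal
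curve with $m$ vertices can be found quickly. For low-density spanners in the
plane, Buchin, Buchin, Gudmundsson, Popov, and Wong gave a
$(1+\eps)$-approximation with $\tO(n^{5/2})$ preprocessing time,
$\tO(n^{3/2})$ space, and $\tO(m\sqrt n)$ query time. We reduce these bounds to
$\tO(n)$, $\tO(n)$, and $\tO(m)$, which is optimal up to logarithmic factors.
Our data structure is deterministic, avoids parametric search, does not depend
on the spread of the graph, and reports the matched path. It works under a
weaker assumption that also covers $c$-packed graphs. We further show that,
under the Orthogonal Vectors Hypothesis, neither low density nor the spanner
property suffices on its own.
\end{abstract}

\section{Introduction}\label{sec:intro}
A GPS receiver records only a noisy sample of the movement of a vehicle.
\emph{Map matching} recovers the movement by finding a path in the road network
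that resembles the record. We model the network as a geometric graph $P=(V,E)$
in the plane, of complexity $n=|V|+|E|$, and the record as a polygonal curve
$Q$ with $m$ vertices. We measure resemblance by the Fréchet
distance~$\fr$~\cite{AG}.

Alt, Efrat, Rote, and Wenk~\cite{AERW} solve this problem exactly in $\tO(mn)$
time. Here and below, $\tO(\cdot)$ hides factors polynomial in $\log(mn/\eps)$,
or in $\log(n/\eps)$ when no query is involved. Faster approximation algorithms
rely on realistic input assumptions. A curve or graph is \emph{$c$-packed} if
its length inside any disk of radius $r$ is at most $cr$. A graph is a
\emph{$t$-spanner} if any two vertices $u,v$ are joined by a path of length at
most $t|uv|$. The third common assumption is the following.

\begin{definition}
A geometric graph has \emph{density at most $\lambda$}, or is
\emph{$\lambda$-low density}, if each disk meets at most $\lambda$ edges that
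are at least as long as its diameter.
\end{definition}

Chen et al.~\cite{CDGNW} obtain a $(1+\eps)$-approximation in near-linear time
for a low-density graph and a $c$-packed curve. Recently, Deryckere et
al.~\cite{DGRW} removed the assumption on the graph. They, and independently
Conradi et al.~\cite{CHUR}, also handle the case in which both the graph and
the curve have low density. All these algorithms restrict the curve, and they
read the whole map for every trajectory. We study the version in which the map
is read once and the curve is arbitrary.

\begin{problem}\label{prob:mmq}
Preprocess a geometric graph $P$ so that, given a polygonal curve $Q$, one can
\begin{enumerate}
\item compute the least value of $\fr(\pi,Q)$ over all paths $\pi$ in $P$, and
\item report a path that attains it.
\end{enumerate}
\end{problem}

After work on trees by Gudmundsson and Smid~\cite{GS}, Gudmundsson, Seybold,
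and Wong~\cite{GSW} gave a $(1+\eps)$-approximation for the first part on
$c$-packed graphs. For fixed $\eps$, it has near-linear size and query time
$\tO(c^4m)$, and takes $\tO(c^2n^2)$ time to build. They also gave a
conditional lower bound for planar graphs. A street grid is not $c$-packed for
any constant $c$, so Buchin et al.~\cite{BBGPW} turned to $\lambda$-low-density
$t$-spanners. For fixed $\eps$, their structure takes $\tO(\lambda n^{5/2})$
expected time to build, has size $\bO(\lambda n^{3/2})$, and answers queries in
time $\tO(\lambda^2(\lambda+t^2)^4\,m\sqrt n)$. To our knowledge, these are the
best bounds to date; see also the discussion in~\cite{DGRW}.

We treat both graph classes at once. All we need from the spanner property is
that a small region contains few separate pieces of the map. Let $B(z,r)$ be
the closed disk with centre $z$ and radius $r$.

\begin{definition}
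A connected geometric graph is \emph{$\kappa$-tame} if it is $\kappa$-low
density and, for all $z$ and $r$, the vertices in $B(z,r)$ lie in at most
$\kappa$ components of the subgraph induced by the vertices in $B(z,2r)$.
\end{definition}

Tameness does not bound detours. For example, two tame maps on opposite banks
of a river, joined by a single bridge, form a tame map. Our result differs from
that of Buchin et al.\ in three ways:
\begin{itemize}
\item preprocessing time and space are near-linear in $n$, and the query time
is polylogarithmic in $n$;
\item the graph only has to be tame; and
\item we use no parametric search, which answers a question raised
in~\cite{GSW,BBGPW}.
\end{itemize}

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $P$ be a $\kappa$-tame graph of complexity $n$ and let $0<\eps<1$. In
$\tO(\kappa^4\eps^{-8}n)$ deterministic time, one can build a data structure of
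size $\tO(\kappa^3\eps^{-6}n)$ that $(1+\eps)$-approximates
Problem~\ref{prob:mmq}. A distance query takes $\tO(\kappa^2\eps^{-4}m)$ time,
and a corresponding path with $\ell$ vertices is reported in $\bO(\ell)$
further time. The bounds hold with $\kappa=\bO(\lambda+t\sqrt\lambda)$ for
$\lambda$-low-density $t$-spanners and with $\kappa=\bO(c)$ for connected
$c$-packed graphs.
\end{restatable}

For constant $\lambda$, $t$, and $\eps$, preprocessing and queries thus take
as long as reading their input, up to logarithmic factors. In particular, a
single arbitrary curve can be matched in $\tO(n+m)$ total time. For fixed
$\eps$ and general $\lambda$ and $t$, the query time is
$\tO(\lambda(\lambda+t^2)m)$. The price is a large power of $\log n$, and space
and preprocessing bounds that depend more steeply on $\lambda$, $t$, and $\eps$
than those in~\cite{BBGPW}. Theorem~\ref{thm:lower} gives conditional lower
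bounds showing that neither assumption on the graph can simply be dropped.

The factor $\sqrt n$ in~\cite{BBGPW} is the size of a separator, and grids have
no smaller separators. We instead precompute answers for a family of canonical
segments that are halved recursively, as in Brady's discrete Radon
transform~\cite{Brady} and the beamlets of Donoho and Huo~\cite{DH}. The key
observation is that the graph can follow only $\tO(n)$ of these segments in a
non-trivial way. The proof counts thin strips by angle, in the spirit of
Córdoba's Kakeya estimate~\cite{Cordoba}. Transit pairs, and the layered graph
of candidate points along the query, come from~\cite{GSW}. Our tables for
transit pairs are the exponential grids of Driemel and Har-Peled~\cite{DHP}.

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:short} handles query
segments whose length is at most polynomially larger than the Fréchet distance,
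and Section~\ref{sec:long} handles longer ones. Section~\ref{sec:mmq} combines
the two and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} contains the
lower bounds.

\section{Preliminaries}\label{sec:prelims}
The vertices of $P$ are distinct points, and $P$ has at least one edge. Edges
may cross. As in~\cite{GSW}, a \emph{path} starts and ends at vertices and
traverses whole edges, and it may repeat vertices and edges. We write $x_p$ for
the first coordinate of a point $p$. We use the real RAM with square roots and
the rounding operations customary for grids and compressed
quadtrees~\cite{HP}. Dictionaries are balanced search trees.

\paragraph{Routes.}
A \emph{position} is either a vertex, or an interior point of an edge together
with a direction of that edge. A \emph{route} is the portion of a path between
two positions. A route ending at a position can be concatenated with any route
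starting there, and a route between vertices is a path. For an interior
position $\alpha$, let $\alpha^-$ and $\alpha^+$ be the tail and head of its
directed edge. For a vertex, let $\alpha^-=\alpha^+=\alpha$. If a route from
$\alpha$ to $\beta$ contains a vertex, then its first vertex is $\alpha^+$ and
its last vertex is $\beta^-$.

The \emph{cost} of a route $\pi$ for a curve $C$ is $\fr(\pi,C)$. A
\emph{witness} for a value is a route whose cost is at most that value. We
freely cut and concatenate Fréchet matchings, and we use that
$\fr(ab,pq)=\max(|ap|,|bq|)$ for segments. It follows that moving each vertex
of a polygonal curve by at most $s$ changes a cost by at most $s$. It also
follows that replacing a subcurve by its chord does not increase the cost for a
segment; we call this \emph{shortcutting}.

For vertices $u,v$, let $D(u,v;p,q)$ be the least cost for the segment $pq$ of
a path from $u$ to $v$, and let $g(u,v)=D(u,v;u,v)$. With $D=D(u,v;p,q)$ and
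$s=\max(|up|,|vq|)$, we have
\begin{equation}\label{eq:D}
s\le D\le g(u,v)+s\qquad\text{and}\qquad g(u,v)\le D+s\le 2D.
\end{equation}

\begin{lemma}\label{lem:tame}
A connected $c$-packed graph is $\bO(c)$-tame. A $\lambda$-low-density
$t$-spanner is $\bO(\lambda+t\sqrt\lambda)$-tame.
\end{lemma}
\begin{proof}
Suppose that $k\ge2$ components of the subgraph induced by $B(z,2r)$ have a
vertex in $B(z,r)$. Since $P$ is connected, each has an \emph{escape path}: it
starts in $B(z,r)$ and stays in the component until its last edge leaves
$B(z,2r)$. These paths are edge-disjoint. Each has length at least $r$ inside
$B(z,2r)$, and so does every edge of length at least $2r$ that meets $B(z,r)$.
This proves the first claim.

For the second, let $h=r\min(1,\sqrt\lambda/t)\ge r/t$. Place
$\lfloor r/h\rfloor$ concentric rings of width $h/2$ between radii $r$ and
$3r/2$. For each ring, each escape path either has a vertex in the ring or
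crosses it with an edge of length at least $h/2$. We count these incidences.

Take a grid with cells of diameter $r/(2t)$. Two vertices of $B(z,3r/2)$ in the
same cell are joined by a path of length at most $r/2$, so they lie in the same
component. There are $\bO(t^2)$ relevant cells, each meeting $\bO(1)$ rings, so
there are $\bO(t^2)$ incidences of the first kind. A ring is covered by
$\bO(r/h)$ disks of radius $h/4$, so it has $\bO(\lambda r/h)$ incidences of
the second kind. Hence
$k=\bO(t^2h/r+\lambda r/h)=\bO(\lambda+t\sqrt\lambda)$.
\end{proof}

From now on, $P$ is $\kappa$-tame. The next lemma is a standard use of
quadtrees; see~\cite{DGRW} for a similar structure.

\begin{lemma}\label{lem:longedges}
After $\tO(\kappa n)$ preprocessing, the $\bO(\kappa)$ edges of length at least
$s$ that meet a query disk of radius $s$ can be listed in $\tO(\kappa)$ time.
\end{lemma}
\begin{proof}
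Let $s_e$ be the length of the edge $e$, rounded down to a power of two. Take
the $\bO(1)$ canonical squares of side $s_e$ that meet $e$. In $\bO(n\log n)$
time, we can build a compressed quadtree of size $\bO(n)$ that has all these
squares as nodes and finds the lowest node containing a given canonical square
in $\bO(\log n)$ time~\cite[Chapter~2]{HP}. At each node, list the edges $e$
that meet its square and for which $s_e$ is at least its side. A list has size
$\bO(\kappa)$. It is computed from the list of the parent and the edges that
contributed the node.

Cover the query disk by $\bO(1)$ canonical squares whose side is $s$ rounded
down to a power of two. If a desired edge $e$ meets such a square $\sigma$,
then the square of side $s_e$ containing $\sigma$ is a node. Hence $e$ is
listed at the lowest node containing $\sigma$.
\end{proof}

\begin{lemma}\label{lem:rotate}
In $\tO(n)$ time we can rotate $P$ so that $|uv|\le 4n^2|x_u-x_v|$ for all
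vertices $u,v$.
\end{lemma}
\begin{proof}
Each pair of vertices has one critical angle in $[0,\pi)$, for which their
projections onto the direction at that angle coincide. The pairs whose critical
angle lies in an open interval are the inversions between two projection
orders, so we can count them in $\bO(n\log n)$ time. Start with $(0,\pi/2)$,
and halve the interval $\lceil2\log_2n\rceil$ times, keeping the half with
fewer pairs. The final interval contains no critical angle and has length at
least $\pi/(4n^2)$. Take its middle as the direction of the $x$-axis, and use
$\sin(\pi/(8n^2))\ge1/(4n^2)$.
\end{proof}

\paragraph{Parameters.}
We apply this rotation to $P$ and to all queries, and we set
\[N=4n^2,\qquad K=80nN,\qquad \Lambda=4nNK.\]
Let $\eta$ be the largest power of two with $\eta\le\eps/(1000L^2)$, where
$L=\lfloor\log_2(2\Lambda/\eta)\rfloor+1$. Then $L=\bO(\log(n/\eps))$ and
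$1/\eta=\tO(1/\eps)$. Put $\Delta=\kappa/\eta^2$. A \emph{scale} is a number
$r=2^i$ with $i\in\mathbb Z$. At scale $r$ we work with resolution
$\rho=\eta r$.

\section{Short Segment Queries}\label{sec:short}
Call a segment \emph{short} at scale $r$ if its length is at most $\Lambda r$.
In this section we describe the routes that have cost about $r$ for a short
segment. The notions below depend on the scale, which we usually leave
implicit.

\paragraph{Intuition.}
A $k\times k$ grid has $k^4$ pairs of vertices, but at unit resolution only
$\bO(k^2)$ lines cross it. So we can afford to store an answer for each line.
A general graph is crossed by many more lines, but it can follow only few of
them. A long edge is compatible with few directions. A short edge is compatible
with many, but it covers little of each line. In the plane these two effects
cancel.

\paragraph{States.}
Fix a minimum spanning tree $T$ of $P$. A \emph{blob} is a component of the
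subgraph formed by the edges shorter than $\rho/n$. It is spanned by a subtree
of $T$ and has diameter less than $\rho$. We run Kruskal's algorithm once, with
union by size and without path compression, and record the edge length of each
union. For any length threshold, this names a \emph{leader} of the component of
a given vertex in $\bO(\log n)$ time.

An edge is \emph{active} if its length lies in $[\rho/n,4\Lambda r]$, and a
blob is \emph{active} if it contains an endpoint of an active edge. Let $a_r$
be the number of active edges. As in the usual scaling technique for shortest
paths~\cite{KS}, each edge is active at few scales, so $\sum_ra_r=\bO(nL)$. We
store nothing for scales with $a_r=0$.

We assign to each vertex $v$ a \emph{representative} $\hat v$. In an inactive
blob, it is the leader. For active blobs, take the grid with cells of side
$\rho$. For each cell $\sigma$ that contains an active leader, let $o$ be its
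centre. Form the graph $H_\sigma$ whose nodes are the active blobs with leader
in $B(o,3\rho)$ and whose edges are the active edges between them. Group the
blobs with leader in $\sigma$ by their component in $H_\sigma$. One leader from
each group represents all vertices of the group.

A path of $P$ inside $B(o,2\rho)$ that starts in an active blob projects to a
walk in $H_\sigma$. So, by tameness, $\sigma$ has at most $\kappa$ groups.
Using $T$ and a spanning forest of $H_\sigma$, we join $v$ and $\hat v$ by a
\emph{connecting path} inside $B(o,4\rho)$. In an inactive blob we use $T$
alone. Thus connecting paths have diameter at most $8\rho$. Each blob and each
active edge occurs in $\bO(1)$ graphs $H_\sigma$, so the construction takes
$\tO(n)$ time over all scales.

A \emph{mark} is a vertex, or an interior position whose distance from the tail
of its edge is a multiple of $\rho$. For an interior mark $a$, put $\hat a=a$.
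The positions $\hat a$ are the \emph{states}, and $S(z)$ is the set of states
within distance $2r$ of the point $z$. The \emph{local graph} at $z$ has node
set $S(z)$. It has an arc from $\hat a$ to $\hat a'$ whenever $a$ and $a'$ are
consecutive marks on a directed edge and both states are in $S(z)$.

\begin{lemma}\label{lem:states}
We have $|S(z)|=\bO(\Delta)$. After $\tO(\kappa n)$ preprocessing, the local
graph at any point and scale can be computed in $\tO(\Delta^2)$ time.
\end{lemma}
\begin{proof}
The representatives of active blobs are found in $\bO(\eta^{-2})$ cells, with
at most $\kappa$ in each. Cover $B(z,3r)$ by $\bO(\eta^{-2})$ disks of radius
$\rho$ and apply Lemma~\ref{lem:longedges}. This gives the $\bO(\Delta)$
interior marks and all arcs that come from edges longer than $\rho$. Unless $P$
is a single blob, every inactive blob is incident to an edge longer than
$4\Lambda r$. Only $\bO(\kappa)$ such edges meet $B(z,3r)$, and their endpoints
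give the remaining states. Any other arc that is not a loop comes from an
active edge. For these arcs we store, during preprocessing, one edge for each
adjacent pair of representatives.
\end{proof}

\begin{lemma}\label{lem:round}
Let a route from a mark $a$ to a mark $a'$ have cost at most $d$ for a curve
$C_1\circ\dots\circ C_k$. Then there are states
$\hat a=\alpha_0,\alpha_1,\dots,\alpha_k=\hat a'$ and, for each $i$, a route
from $\alpha_{i-1}$ to $\alpha_i$ of cost at most $d+9\rho$ for $C_i$.
\end{lemma}
\begin{proof}
Cut the route according to the matching, and move each cut back to the last
mark at or before it. The cuts stay in order and move by less than $\rho$ along
the route, so each cost grows by at most $\rho$. Where a cut is now at a
vertex, attach its connecting path. This adds at most $8\rho$.
\end{proof}

Our data structures return their answers in the following form.

\begin{definition}
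A \emph{$\theta$-link} for a segment $zz'$ is a layered directed graph with
$\bO(L)$ layers and weighted arcs. Its first layer is $S(z)$ and its last layer
is $S(z')$. The weight of a walk is its largest arc weight. We require the
following, where costs are for $zz'$.
\begin{enumerate}
\item Each walk from $\alpha$ in the first layer to $\beta$ in the last layer
yields a route from $\alpha$ to $\beta$ whose cost is at most its weight.
\item If a route from a state $\alpha$ to a state $\beta$ has cost $d\le3r/2$,
then some walk from $\alpha$ to $\beta$ has weight at most $\theta d+40L\rho$.
\end{enumerate}
\end{definition}

Suppose that $\alpha$ and $\beta$ are interior positions on the same directed
edge, and that $\alpha$ is not after $\beta$. Their \emph{edge value} for $zz'$
is $\max(|\alpha z|,|\beta z'|)$. For other pairs it is $\infty$. The cost of a
route without a vertex equals the edge value of its ends.

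\paragraph{Data structure.}
We describe the structure for segments that point to the right and have slope
in $[-1,1]$. Three copies, rotated by multiples of $90^\circ$, handle the other
directions.

For $0\le j<L$, let $w=2^j\rho\le2\Lambda r$. A \emph{beam} of level $j$ is a
segment from $(iw,y)$ to $((i+1)w,y')$, where $i\in\mathbb Z$,
$y,y'\in\rho\mathbb Z$, and $|y-y'|\le w$. For $j\ge1$, round the height of its
midpoint down to a multiple of $\rho$, and call the resulting point $z^*$. It
splits the beam into two beams of level $j-1$, its \emph{halves}. A beam is a
half of at most two beams.

For each beam $b=zz'$ we define a matrix $M_b$ indexed by $S(z)\times S(z')$.
The entry $M_b[\alpha,\beta]$ is the smaller of a \emph{direct} and a
\emph{recursive} value, with ties resolved in favour of the direct one. It is
replaced by $\infty$ if it exceeds $2r$.
\begin{itemize}
\item The direct value is the edge value of $\alpha$ and $\beta$. If $\alpha^+$
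and $\beta^-$ lie in the same inactive blob, we use
$\fr(\alpha\,\alpha^+\beta^-\beta,\,b)+\rho$ instead when that is smaller. Its
witness follows $T$ from $\alpha^+$ to $\beta^-$.
\item At level $0$, the recursive value is $h+12\rho$. Here $h$ is least such
that the local graph at $z$ has a walk from $\alpha$ to $\beta$ with all its
nodes in $B(z,h)$.
\item At higher levels, for halves $b'$ and $b''$, the recursive value is
\[2\rho+\min_{\omega\in S(z^*)}
\max\bigl(M_{b'}[\alpha,\omega],\,M_{b''}[\omega,\beta]\bigr).\]
\end{itemize}
A beam is \emph{busy} if some finite entry of $M_b$ is smaller than its direct
value. We store the matrices of busy beams only. Every other matrix can be
computed in $\tO(\Delta^2)$ time when it is needed.

\paragraph{Correctness.}
We first show that the matrices approximate the true costs.

\begin{lemma}\label{lem:beam}
Let $b$ be a beam of level $j$.
\begin{enumerate}
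\item Every finite entry of $M_b$ has a witness. A finite recursive value even
has a witness whose cost is smaller by at least $\rho$.
\item If a route from a state $\alpha$ to a state $\beta$ has cost $d$ for $b$,
and $d+22(j+1)\rho\le2r$, then $M_b[\alpha,\beta]\le d+22(j+1)\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Direct values have witnesses by construction. Let $j=0$, so that $b$ has length
less than $2\rho$. An arc of the local graph is realised by a step of length at
most $\rho$ and at most two connecting paths. So a walk within $B(z,h)$ gives a
route within $B(z,h+9\rho)$, of cost at most $h+11\rho$. Conversely, a route of
cost $d$ stays in $B(z,d+2\rho)$. The states of its marks form a walk within
$B(z,d+10\rho)$, so the recursive value is at most $d+22\rho$.

Let $j\ge1$. As $\fr(b,b'\circ b'')\le\rho$, concatenating the witnesses for
the halves proves the first claim. For the second, Lemma~\ref{lem:round} gives
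a state $\omega$ and routes of cost at most $d+10\rho$ for both halves. By
induction, the recursive value is at most $2\rho+d+10\rho+22j\rho$.
\end{proof}

\begin{lemma}\label{lem:busy}
Let $b$ be busy. Then some route of cost at most $2r$ for $b$ contains a vertex
and has all its vertices in active blobs. If $b$ has level at least $1$, then
one of its halves is busy.
\end{lemma}
\begin{proof}
Take a finite entry $M_b[\alpha,\beta]$ below its direct value, and let $\pi$
be its witness. The cost of $\pi$ is at most $M_b[\alpha,\beta]-\rho$. If $\pi$
had no vertex, the direct value would be at most this cost. So $\pi$ has a
vertex.

The beam has length less than $3\Lambda r$, so every edge that $\pi$ traverses
completely has length at most $4\Lambda r$. If $\pi$ had a vertex in an
inactive blob, all its vertices would therefore lie in that blob. By
shortcutting, the direct value would be at most the cost of $\pi$ plus $\rho$,
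a contradiction.

Finally, if neither half were busy, then $\pi$ would consist of two direct
witnesses. These have no vertex in an active blob.
\end{proof}

\paragraph{Space.}
The following count is what replaces the separators of~\cite{BBGPW}.

\begin{lemma}\label{lem:count}
At scale $r$, each level has $\bO(\Delta La_r)$ busy beams.
\end{lemma}
\begin{proof}
Let $w$ be the width of the level. There are at most $2a_r$ active blobs. By
Lemma~\ref{lem:busy}, each busy beam passes within $3r$ of an active leader.
Suppose that $w<8r$. For a fixed leader there are $\bO(r/w)$ choices for the
$x$-range of the beam, $\bO(w/\rho)$ for its slope, and $\bO(r/\rho)$ for its
height. This gives $\bO(\eta^{-2})$ beams per leader.

Now let $w\ge8r$. A \emph{stub} is a pair $(e,v)$, where $e$ is an edge of
length at least $\rho/n$ and $v$ is an endpoint of $e$ in an active blob. By
low density, a blob is incident to at most $\kappa$ edges longer than
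$4\Lambda r$. So there are $\bO(\kappa a_r)$ stubs. Let $h_{e,v}(b)$ be the
length of the longest piece of $e$ that starts at $v$ and stays within distance
$2r$ of the beam $b$, or $0$ if there is none. Note that $h_{e,v}(b)\le2w$.

For a busy beam $b$, take the route from Lemma~\ref{lem:busy}. Its projection
onto the $x$-axis covers an interval of length $w-4r\ge w/2$. The edges shorter
than $\rho/n$ have total length less than $\rho\le w/4$. Every other piece of
an edge on the route starts or ends at a vertex of an active blob. Therefore
\begin{equation}\label{eq:cover}
\sum_{(e,v)}h_{e,v}(b)\ge w/4\qquad\text{for every busy beam }b.
\end{equation}

Conversely, fix a stub and a number $0<h\le2w$. If $h_{e,v}(b)\ge h$, then the
sine of the angle between $e$ and $b$ is at most $4r/h$. The slopes of beams
are multiples of $\rho/w$ in $[-1,1]$, so only
$\bO\bigl((w/\rho)\min(1,r/h)\bigr)$ slopes qualify. For each slope, only
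$\bO(r/\rho)$ beams pass within $2r$ of $v$. Hence
\[\sum_bh_{e,v}(b)=\int_0^{2w}\bigl|\{b:h_{e,v}(b)\ge h\}\bigr|\,dh
=\bO\Bigl(\int_0^{2w}\frac{w\,dh}{\eta^2\max(h,r)}\Bigr)
=\bO(wL/\eta^2).\]
Summing over the stubs and comparing with~\eqref{eq:cover} proves the lemma.
\end{proof}

Over all levels and scales, there are thus $\bO(\Delta nL^3)$ busy beams. Each
has a matrix with $\bO(\Delta^2)$ entries.

\paragraph{Construction.}
At level $0$, we evaluate the $\bO(\eta^{-2})$ beams within $3r$ of each active
leader. At each higher level, we evaluate the beams that have a busy half. By
Lemma~\ref{lem:busy}, this finds all busy beams. One evaluation consists of
$\bO(\Delta)$ bottleneck searches in a local graph, or of one $(\min,\max)$
matrix product. Either takes $\tO(\Delta^3)$ time.

\begin{theorem}\label{thm:short}
With $\tO(\Delta^4n)$ preprocessing time and $\tO(\Delta^3n)$ space, we can
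compute a $1$-link for any scale and any short segment in $\tO(\Delta^2)$ time.
\end{theorem}
\begin{proof}
It remains to describe the query for a segment $zz'$; if $z=z'$, we treat it as
horizontal. Split the interval from $\rho\lfloor x_z/\rho\rfloor$ to
$\rho\lfloor x_{z'}/\rho\rfloor+\rho$ into at most $2L$ dyadic intervals of
width at least $\rho$. Above each breakpoint, take the point on the line
through $zz'$ and round its height down to a multiple of $\rho$. The resulting
points $y_0,\dots,y_k$ form a chain of beams at Fréchet distance less than
$3\rho$ from $zz'$.

The layers are $S(z),S(y_0),\dots,S(y_k),S(z')$. Between the first two layers,
and between the last two, we join equal states with weight $0$. The other arcs
have weights $M_b[\alpha,\beta]+3\rho$ for the corresponding beam $b$. The
first property of a link follows from Lemma~\ref{lem:beam}. A route between
states with cost $d\le3r/2$ for $zz'$ has cost at most $d+3\rho$ for the chain.
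By Lemmas~\ref{lem:round} and~\ref{lem:beam}, there is a walk of weight at most
$d+12\rho+22L\rho+3\rho\le d+40L\rho$.
\end{proof}

\section{Long Segment Queries}\label{sec:long}
In this section we remove the bound on the length of the segment. The
additional data does not depend on the scale.

\paragraph{Intuition.}
A route that follows a very long segment must use edges that are very long
compared with $r$. One such edge determines the direction of the segment almost
exactly. We can therefore predict where the route meets the next very long
edges, and by low density only $\kappa$ of them are there.

\paragraph{Data structure.}
Sort the vertices by $x$-coordinate. A \emph{gap} is the open vertical strip
between two consecutive vertices, and its \emph{midline} is the vertical line
through its middle. Let $\gamma_i$ be the width of gap $i$. Build a balanced
binary tree whose leaves are the gaps. We identify a node with its interval $I$
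of gaps, and let $V_I$ be the set of vertices that bound these gaps. Each node
records a widest gap.

Let $j$ be the recorded widest gap of $I$. For each edge $e$ with an endpoint
$u\in V_I$, let $f^*$ be the point where the line through $e$ meets the midline
of $j$. Consider each edge $e'$ that crosses gap $j$ and meets
$B(f^*,\gamma_j/2)$. Let $v$ be the endpoint of $e'$ on the same side of $j$ as
$u$. If $v\in V_I$, we call $(u,v)$ and $(v,u)$ \emph{transit pairs} of $I$.

There are at most $\kappa$ choices for $e'$, and Lemma~\ref{lem:longedges}
finds them. Each vertex lies in $\bO(\log n)$ sets $V_I$. So there are
$\bO(\kappa n\log n)$ transit pairs in total. Note that the gaps between the
two vertices of a transit pair of $I$ form a proper subinterval of $I$, since
$j$ is not among them.

For each transit pair we store a \emph{table}. A table for $(u,v)$ has
\emph{ratio} $\theta$ if, for all points $p$ and $q$, it returns in $\tO(1)$
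time a value at most $\theta D(u,v;p,q)$, with a witness from $u$ to $v$. We
use the construction of Driemel and Har-Peled~\cite{DHP}, adapted so that it
can be filled with approximate values.

\begin{lemma}\label{lem:table}
Suppose we can approximate $D(u,v;p,q)$ from above within a factor
$\theta'\le2$, with a witness, for any $p$ and $q$. Then $\tO(\eta^{-4})$ such
evaluations give a table of ratio $\theta'+3\eta$.
\end{lemma}
\begin{proof}
Compute $\tilde g$ with $g(u,v)\le\tilde g\le2g(u,v)$. If $\tilde g>0$,
consider each $s=2^i\tilde g$ with $0\le i\le\log_2(1/\eta)$. Place grids of
$\bO(\eta^{-2})$ points in $B(u,s)$ and in $B(v,s)$, so that each point of
these disks is within $\eta s/4$ of a grid point. Evaluate all pairs with one
point from each grid.

Given $p$ and $q$, let $s_0=\max(|up|,|vq|)$ and $D=D(u,v;p,q)$. If
$\tilde g\le\eta s_0$, return $\tilde g+s_0$. By~\eqref{eq:D}, this is at most
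$(1+\eta)D$. If $\tilde g=0$, this case always applies. Otherwise, take the
smallest $s\ge s_0$ in the list. Then $s\le\max(\tilde g,2s_0)\le4D$, so $p$
and $q$ are within $\eta D$ of grid points. Return the stored value plus the
larger of the two displacements. This is at most $\theta'(1+\eta)D+\eta D$.
\end{proof}

We fill the tables in Section~\ref{sec:mmq}. For now we assume that they are
available.

\paragraph{Checkpoints.}
A gap is \emph{wide} at scale $r$ if its width is at least $Kr$. Given a
segment $pq$, consider the wide gaps whose midlines lie strictly between $x_p$
and $x_q$. If there are any, split the interval of gaps from the first of them
to the last into $\bO(\log n)$ maximal nodes of the tree. In each of these
nodes that has a wide gap, select the first wide gap, the recorded widest gap,
and the last wide gap. The points of $pq$ on the selected midlines, together
with $p$ and $q$, are the \emph{checkpoints}. Searching the tree finds them in
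$\tO(1)$ time.

The checkpoints cut $pq$ into $\bO(\log n)$ pieces. A piece between two
selected gaps of the same node $I$ is a \emph{transit piece} of $I$. One of its
ends lies in the recorded widest gap of $I$. All other pieces are \emph{plain}.

The midlines of the wide gaps cut the plane into closed strips. We call the set
of vertices in one strip a \emph{block}. A block has width at most $nKr$. A
plain piece lies in a single strip. As wide midlines are at distance at least
$Kr/2$ from all vertices, every vertex within $2r$ of a plain piece belongs to
the block of that strip.

\begin{lemma}\label{lem:transit}
Let $zz'$ be a transit piece of $I$, and let a route from $\alpha$ to $\beta$
have cost at most $2r$ for $zz'$. Then $\alpha$ and $\beta$ are interior to
edges that cross wide gaps. If the route contains a vertex, then
$(\alpha^+,\beta^-)$ is a transit pair of $I$.
\end{lemma}
\begin{proof}
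By reversal and reflection, we may assume that $z$ lies on the midline of a
wide gap $i\in I$, that $z'$ lies on the midline of the widest gap $j$, and
that $i<j$. Since $|\alpha z|,|\beta z'|\le2r$, the position $\alpha$ is
interior to an edge $e$ that crosses gap $i$, and $\beta$ is interior to an
edge $e'$ that crosses gap $j$.

Suppose the route contains a vertex. Then $u=\alpha^+$ and $v=\beta^-$ are
within $2r$ of $zz'$. So they lie between gaps $i$ and $j$, and in particular
in $V_I$. Let $y\in zz'$ be matched to $u$. Then
$x_y-x_z\ge\gamma_i/2-2r\ge\gamma_i/4$, while $x_{z'}-x_z\le n\gamma_j$. Thus
$z'=z+\mu(y-z)$ for some $\mu$ with $1\le\mu\le4n\gamma_j/\gamma_i$.

The point $f=\alpha+\mu(u-\alpha)$ lies on the line through $e$, and
\[|fz'|\le(\mu-1)|\alpha z|+\mu|uy|\le4\mu r.\]
Let $f^*$ be the point of that line on the midline of $j$. By
Lemma~\ref{lem:rotate}, $|f^*f|\le N|x_f-x_{z'}|\le4N\mu r$. Therefore
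\[|f^*\beta|\le4N\mu r+4\mu r+2r\le10N\mu r
\le\frac{40nNr}{\gamma_i}\,\gamma_j\le\frac{\gamma_j}{2}.\]
So $e'$ meets $B(f^*,\gamma_j/2)$, as required.
\end{proof}

\begin{theorem}\label{thm:long}
Given a scale and a segment, we can cut the segment into $\bO(\log n)$ parts
and compute a $\theta$-link for each part in $\tO(\Delta^2)$ total time. Here
we assume that the tables of the nodes that have transit pieces have ratio
$\theta$, with $1\le\theta\le3/2$.
\end{theorem}
\begin{proof}
First consider a transit piece $zz'$ of a node $I$. Its link has two layers.
Each consists of $\bO(\kappa/\eta)$ marks on edges that cross a wide gap. We
join $\alpha$ to $\beta$ by an arc weighted with their edge value. If
$(u,v)=(\alpha^+,\beta^-)$ is a transit pair of $I$, we add further arcs.
Consider the points $p,q\in zz'$, in this order, whose distances from $z$ are
multiples of $\rho$ and which satisfy $|up|,|vq|\le2r$. For each of these
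$\bO(\eta^{-2})$ pairs, look up the table value $\tau$ and add an arc of weight
$\max(|\alpha z|,\tau,|\beta z'|)$.

Since $|up|,|vq|\le\tau$, extending the witness of $\tau$ along the two edges
gives a witness for the arc. Conversely, take a route of cost $d\le3r/2$. If it
has no vertex, its edge value is $d$. Otherwise Lemma~\ref{lem:transit}
applies. Round the points matched to the first and last vertex towards $z$.
This gives an admissible pair $p,q$ with $D(u,v;p,q)\le d+\rho$, and so an arc
of weight at most $\theta(d+\rho)$.

Now consider a plain piece. Its \emph{core} is the part whose $x$-coordinates
are within $3r$ of the $x$-range of its block. A route of cost at most $2r$ for
one of the at most two other parts has no vertex. For those parts, the edge
values form a link.

If the core is short, we use Theorem~\ref{thm:short}. Otherwise we claim that
no route has cost at most $2r$ for it, so that a link without arcs will do.
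Indeed, such a route lies in a vertical strip of width $(nK+10)r$. Its ends are
joined by at most three segments in this strip, each of which lies on an edge
or joins two vertices. By Lemma~\ref{lem:rotate}, the core would have length at
most $3N(nK+10)r+4r\le\Lambda r$.
\end{proof}

\section{General Map-Matching Queries}\label{sec:mmq}
We now answer queries of two kinds with one procedure. The first is a polygonal
curve $Q$, as in Problem~\ref{prob:mmq}. The second, which we need for the
tables, is an \emph{anchored} query: here $Q=pq$ is a segment, and the path
must lead from a given vertex $u$ to a given vertex $v$. In both cases, $\opt$
denotes the least cost. We assume for now that all tables we consult have ratio
$\theta$, with $1\le\theta\le3/2$.

\paragraph{Queries at a fixed scale.}
We first suppose that a scale is given.

\begin{lemma}\label{lem:fixed}
Given a scale $r$, we can compute in $\tO(\Delta^2m)$ time a value
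$U_r\ge\opt$, with a witness if it is finite. If $\opt\le r$, then
$U_r\le\theta\,\opt+70L\rho\le2r$. An anchored query consults only the tables
of nodes all of whose gaps lie between $u$ and $v$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:long} to every segment of $Q$, and concatenate the
links. By dynamic programming, find a lightest walk from a vertex in the first
layer to a vertex in the last layer. Let $U_r$ be its weight. The witnesses of
its parts concatenate to a path in $P$.

For an anchored query, return $\infty$ if $\max(|up|,|vq|)>r$. Otherwise use
walks from $\hat u$ to $\hat v$, attach the two connecting paths, and add
$8\rho$. In this case $u$ and $p$ are on the same side of every wide midline,
and so are $v$ and $q$. This proves the claim about the tables.

If $\opt\le r$, apply Lemma~\ref{lem:round} to an optimal path. It gives a
route of cost at most $\opt+9\rho\le3r/2$ for each part. Hence
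$U_r\le\theta(\opt+9\rho)+40L\rho+8\rho$.
\end{proof}

\paragraph{Finding the scale.}
Either $\opt$ is polynomially related to the width of some gap, or every edge
is negligible or huge compared with $\opt$. In the first case we find the scale
by binary search. In the second, a much cruder computation suffices.

\begin{lemma}\label{lem:scale}
In $\tO(\Delta^2m)$ time we can compute a value $C$ with
$\opt\le C\le\bO(m\log n)\cdot\opt$, together with a witness if $C=0$. The
restriction on the tables in Lemma~\ref{lem:fixed} still holds.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the sorted list of all scales within a factor $4K$ of the
width of some gap. It has size $\bO(n\log n)$ and is precomputed. Say that a
scale $r$ \emph{succeeds} if $U_r\le2r$. Declare that $0$ fails and that
$\infty$ succeeds. Binary search finds consecutive elements $r^-<r^+$ of
$\mathcal R\cup\{0,\infty\}$ such that $r^-$ fails and $r^+$ succeeds; this
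does not require monotonicity. With $R=2r^+$, Lemma~\ref{lem:fixed} gives
$r^-\le\opt\le R$. If $r^+=2r^-$, we return $C=R$.

Otherwise, some scale between $r^-$ and $r^+$ is missing from $\mathcal R$. The
scales contributed by a gap of width $\gamma$ are consecutive, so they are all
at most $r^-$ or all at least $r^+$. Accordingly, $\gamma\le r^-/(nN)$ or
$\gamma\ge KR$. By Lemma~\ref{lem:rotate}, every block at scale $R$ has
diameter at most $r^-$. So an edge either lies within a block and has length at
most $r^-$, or it has length at least $KR$. Call an edge of the second kind
\emph{long}, and call a component of the other edges a \emph{knot}. A knot is
spanned by a subtree of $T$ and is identified by its leader. If $R=\infty$,
there are no wide gaps or long edges, and $P$ is one knot.

\emph{The auxiliary graph.} Let $z_0,\dots,z_k$ be the checkpoints of all
segments of $Q$ at scale $R$, so $k=\bO(m\log n)$. We create a layer for each
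$z_i$. For each of the $\bO(\kappa)$ long edges that meet $B(z_i,2R)$, the
layer contains both endpoints as \emph{vertex nodes}. It also contains the
point of the edge closest to $z_i$, once for each direction, as an \emph{edge
node}. We regard an edge node as a position on its directed edge, even if it is
at an endpoint. We add one fixed vertex of $P$ to every layer. For an anchored
query, the first layer is $\{u\}$ and the last is $\{v\}$.

There are two types of arcs from a node $\alpha$ for $z=z_{i-1}$ to a node
$\beta$ for $z'=z_i$.
\begin{enumerate}
\item If both are edge nodes on the same directed edge, the weight is
$\max(|\alpha z|,|\beta z'|)$. If $\beta$ is before $\alpha$, we add the
\emph{backward distance} $|\alpha\beta|$.
\item Suppose we have a value $\tilde g\ge g(\alpha^+,\beta^-)$ with a witness.
Then the weight is $\fr(\alpha\,\alpha^+\beta^-\beta,\,zz')+\tilde g$. If
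$\alpha^+$ and $\beta^-$ lie in the same knot, we take $\tilde g=r^-$. If $zz'$
is a transit piece and $(\alpha^+,\beta^-)$ is a transit pair of its node, we
take $\tilde g$ from the table.
\end{enumerate}
Let $C$ be the least \emph{sum} of weights of a walk from a vertex node in the
first layer to a vertex node in the last. It is computed in $\tO(\kappa^2m)$
time.

\emph{Proof that $\opt\le C$.} The walk describes a curve in $P$ and a matching
of it to $Q$. This curve enters each edge at its tail and leaves at its head,
but it may move backwards in between. During each traversal of an edge, replace
the current point by the furthest point reached so far. This gives a path, and
it displaces points by at most the sum of the backward distances. So the path
has cost at most $C$.

\emph{Proof that $C\le7k\cdot\opt$.} Let $a_i$ be the position on an optimal
path that is matched to $z_i$, where $a_0$ and $a_k$ are its ends. If $a_i$ is
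interior to a long edge, let $\alpha_i$ be the edge node on the same directed
edge. Otherwise $a_i$ lies on a knot, and we let $\alpha_i$ be a vertex node in
that knot. Such a node exists: either the knot is all of $P$, or it contains an
endpoint of a long edge, at distance at most $\opt+r^-\le2R$ from $z_i$. For an
anchored query we take $\alpha_0=u$ and $\alpha_k=v$. In all cases,
$|\alpha_iz_i|\le2\opt$ and $|\alpha_ia_i|\le2\opt$.

Consider the route from $a_{i-1}$ to $a_i$. If it lies in the interior of a
long edge, an arc of the first type has weight at most $6\opt$. If it lies in
the interior of another edge, an arc of the second type has weight at most
$3\opt$. Now suppose it contains a vertex. By shortcutting, the curve
$a_{i-1}a_{i-1}^+a_i^-a_i$ has cost at most $\opt$. The corners of
$\alpha_{i-1}\alpha_{i-1}^+\alpha_i^-\alpha_i$ are within $2\opt$ of its
corners, so the latter curve has cost at most $3\opt$. For a plain piece, all
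vertices of the route lie in one block and hence in one knot, so
$\tilde g=r^-\le\opt$. For a transit piece, Lemma~\ref{lem:transit} shows that
$(\alpha_{i-1}^+,\alpha_i^-)=(a_{i-1}^+,a_i^-)$ is a transit pair, and
\eqref{eq:D} gives $\tilde g\le2\theta\,\opt\le3\opt$. So each of the $k$ arcs
has weight at most $7\opt$.
\end{proof}

If $C=0$, we are done. Otherwise, Lemma~\ref{lem:scale} leaves
$\bO(\log(mn))$ scales, one of which satisfies $\opt\le r<2\opt$. We apply
Lemma~\ref{lem:fixed} to all of them and keep the best result. In
$\tO(\Delta^2m)$ time we obtain a value $U$, with a witness, such that
\begin{equation}\label{eq:ratio}
\opt\le U\le(\theta+140L\eta)\,\opt.
\end{equation}

\paragraph{Construction of the tables.}
We process the nodes of the gap tree in order of increasing height. For each
transit pair $(u,v)$ of a node $I$, we apply Lemma~\ref{lem:table}, using
anchored queries for the evaluations. The gaps between $u$ and $v$ form a
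proper subinterval of $I$. These queries therefore consult only tables of
proper descendants of $I$, which are already filled.

We start with $\theta=1$. By~\eqref{eq:ratio} and Lemma~\ref{lem:table}, each
height increases the ratio by at most $143L\eta$. There are at most $L$
heights, so all tables have ratio at most $1+143L^2\eta<1+\eps/2$. In
particular, the assumption $\theta\le3/2$ holds throughout. There are
$\tO(\kappa\eta^{-4}n)=\tO(\Delta^2n)$ evaluations, each taking $\tO(\Delta^2)$
time.

\paragraph{Reporting a path.}
We represent a route by the list of vertices at which it arrives, so that
concatenating routes concatenates lists. The lists are stored in one shared
acyclic graph. A leaf is a single vertex, or a non-trivial path in $T$ given by
its two ends. An inner node is the concatenation of two non-empty lists. We
create no nodes for empty lists.

Connecting paths need $\bO(1)$ nodes for each edge of the spanning forests,
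counting both directions. An entry of a beam matrix needs $\bO(1)$ new nodes;
at level $0$ this is because the optimal walks from one source can be chosen to
form a tree. A table entry needs $\tO(1)$ new nodes and a query needs $\tO(m)$,
since a walk uses one arc per layer. So witnesses do not change our bounds.

After rooting $T$ and storing depths, we can list a path in $T$ in time
proportional to its length. Every inner node has two non-empty children, so a
list of $\ell$ vertices is expanded in $\bO(\ell)$ time.

\thmmain*
\begin{proof}
We build the structure of Theorem~\ref{thm:short} and then the tables. This
takes $\tO(\Delta^4n)$ time and $\tO(\Delta^3n)$ space. By~\eqref{eq:ratio}, a
query takes $\tO(\Delta^2m)$ time and has approximation ratio at most
$1+143L^2\eta+140L\eta\le1+\eps$. Expanding its witness reports the path.
Finally, $\Delta=\tO(\kappa/\eps^2)$, and Lemma~\ref{lem:tame} gives the values
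of $\kappa$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
It is natural to ask whether Theorem~\ref{thm:main} holds for all low-density
graphs, or for all spanners. We give evidence that it holds for neither. In the
Orthogonal Vectors problem~\cite{Williams}, we are given two sets of $Z$
vectors in $\{0,1\}^d$ and ask whether some vector of the first is orthogonal
to some vector of the second. The \emph{Orthogonal Vectors Hypothesis} states
that this cannot be decided in time $Z^{2-\delta}d^{\bO(1)}$ for any
$\delta>0$. We assume it directly rather than derive it from the Strong
Exponential Time Hypothesis, as a refutation of the Exponential Time Hypothesis
has been announced~\cite{ETH}. Our instances have rational coordinates of
$\bO(\log n)$ bits, and this section concerns the word RAM.

\begin{theorem}\label{thm:lower}
There is a constant $\lambda_0$ such that the following holds for every
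$0<\delta<1/2$. Under the Orthogonal Vectors Hypothesis, no data structure with
polynomial preprocessing time $(3-\delta)$-approximates distance queries
\begin{enumerate}
\item in time $m^{\bO(1)}n^{1/2-\delta}$ on connected $\lambda_0$-low-density
graphs, or
\item in time $m^{\bO(1)}n^{1-\delta}$ on $(1+\delta)$-spanners.
\end{enumerate}
\end{theorem}
\begin{proof}
We encode vectors $a^1,\dots,a^k\in\{0,1\}^d$ in a graph, and a vector $b$ in a
query. Let $X\ge10$, let $X_1,\dots,X_k\ge X$, and let $Y>2\max_iX_i$.
\emph{Track} $i$ and the query both run from $(0,0)$ to $((d+1)Y,0)$. For
$j=1,\dots,d$, track $i$ passes through
\[(jY-X_i,\,2a^i_j-1),\qquad(jY+X_i,\,2a^i_j-1),\]
and the query passes through $(jY-X,0)$, $(jY,-2b_j)$, and $(jY+X,0)$. So
$m=3d+2$. If $a^i$ is orthogonal to $b$, matching points with equal
$x$-coordinates shows that track $i$ has cost at most $1$. If $a^i_j=b_j=1$,
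then the query point $(jY,-2)$ is at distance at least $3$ from track $i$, and
from every upward translate of it.

\emph{Low density.} Let $X=X_i=10$ and $Y=30$. Put $q=\lceil k/\delta\rceil$
and $\xi=1/(20q+1)$. Subdivide every track at all $x$-coordinates that are
multiples of $1/q$. Shift track $i$ up by $i\xi$, and join the left ends of
consecutive tracks by vertical edges. Before the shift, all heights of vertices
are multiples of $1/(20q)$. As $20q$ and $20q+1$ are coprime, the shifted
vertices are distinct. We have $n=\bO(k^2d)$.

All edges have length $\bO(\xi)$, so for the density we only need to consider
disks of radius $\bO(\xi)$. Over the $x$-range of such a disk, the original
tracks use $\bO(1)$ different segments. Only $\bO(1)$ translates of each
segment meet the disk, and each of them contributes $\bO(1)$ edges. The disk
also meets $\bO(1)$ vertical edges. So the density is bounded by an absolute
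constant.

If some $a^i$ is orthogonal to $b$, then $\opt\le1+k\xi\le1+\delta/20$.
Conversely, a path of cost less than $3$ stays in the half-plane $x>0$ once the
query has reached $x=3$. From then on it remains on one track, whose vector
must be orthogonal to $b$.

\emph{Spanners.} Let $X=\lceil10/\delta\rceil$, $X_i=iX$, and $Y=(2k+1)X$. The
tracks share their two ends, and all vertices have distinct $x$-coordinates
that are multiples of $X$. Between each two vertices that are consecutive in
$x$-order, add an \emph{apex} at height $4$, horizontally midway, and join it
to both. The new edges form an $x$-monotone path through all vertices, with
slopes at most $10/X\le\delta$ in absolute value. So the graph is a
$(1+\delta)$-spanner, and $n=\bO(kd)$.

If some $a^i$ is orthogonal to $b$, then $\opt\le1$. Conversely, a path of cost
less than $3$ avoids all apexes and connects the two common ends. It cannot
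traverse an edge from right to left, because the query is $x$-monotone and
$X>6$. So it is a track, whose vector must be orthogonal to $b$.

\emph{The reduction.} Since $(3-\delta)(1+\delta/20)<3$, in both cases one
query decides whether $b$ is orthogonal to some $a^i$. It takes time
$k^{1-\delta}d^{\bO(1)}$. Suppose that preprocessing takes time $\bO(n^c)$. We
use the standard grouping argument, as in~\cite{GSW}. Split the first set of
vectors into groups of size $k=\lceil Z^{1/(4c)}\rceil$, build a structure for
each group, and query each structure with every vector of the second set. The
total time is $(Z^{3/2}+Z^2k^{-\delta})d^{\bO(1)}$, which contradicts the
hypothesis.
\end{proof}

The graphs of the first construction are $\bO(k)$-packed, and hence
$\bO(k)$-tame. Under the same hypothesis, the factor $\kappa^2$ in our query
time therefore cannot be lowered to $\kappa^{1-\delta}$.

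\section{Conclusion}\label{sec:concl}
On low-density spanners, and more generally on tame graphs, approximate
map-matching queries can be answered in $\tO(m)$ time after $\tO(n)$
preprocessing. Buchin et al.~\cite{BBGPW} asked whether a lower bound rules out
a structure much more efficient than theirs, and whether the spanner assumption
can be relaxed. Theorem~\ref{thm:main} shows that no such lower bound exists
and that the assumption can be relaxed to tameness. Theorem~\ref{thm:lower}
shows, conditionally, that it cannot be removed at this query time.

Several questions remain open. We have not tried to reduce the logarithmic
factors, and we still fix $\eps$ before preprocessing. The best dependence of
the query time on $\kappa$ lies between linear and quadratic, assuming the
Orthogonal Vectors Hypothesis. For low-density graphs that are not tame, we do
not know whether the lower bound of about $\sqrt n$ can be matched. Finally,
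Lemma~\ref{lem:count} is specific to the plane, and it would be interesting to
find the right bounds in higher dimensions.

\end{document}
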